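\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Stability spaces of wild Kronecker quivers]
{The stability space of a wild Kronecker quiver: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov and Katzarkov proved that for $l\geq 3$ the space of stability conditions
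on the derived category of the $l$-Kronecker quiver is biholomorphic to
$\CC\times\mc H$, where $\mc H$ is the upper half plane. We give a short proof.
Its main step is that the angle of the imaginary cone, measured by the central charge
and extended by zero across the walls, is a bounded subharmonic function on the
quotient by $\CC$. The description of all stability conditions is proved as well,
from one reflection functor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Starting from ideas of Douglas in string theory, Bridgeland \cite{Br} constructed an
assignment
\[
\text{triangulated category }\mc T\quad\longmapsto\quad
\text{complex manifold }\Stab(\mc T).
\]
The points of $\Stab(\mc T)$ are the locally finite stability conditions on $\mc T$.
Central charges provide local coordinates, but they do not immediately reveal the
global complex structure. This note concerns a family in which that structure is known.

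\medskip
1.1. Let $K(l)$ be the quiver with two vertices and $l$ parallel arrows, and let
$\mc T_l$ be the bounded derived category of its finite dimensional representations
over a field $k$. Macr\`i \cite[\S4]{Ma} covered $\Stab(\mc T_l)$ by charts attached
to exceptional pairs and showed that it is connected and simply connected; see also
\cite[Lemma A.1]{DK1}. Shiina \cite{Sh} studied the quotient by $\CC$ and its map to
$\PP^1$. The complex structure depends on the type of the quiver:
\[
\begin{array}{|c|c|c|c|}\hline
 l & \text{type} & \Stab(\mc T_l) & \text{reference}\\ \hline
 1 & \text{Dynkin} & \CC\times\CC & \text{King; see \cite{BQS}}\\
 2 & \text{affine} & \CC\times\CC & \text{Okada \cite{Ok}}\\
 \geq 3 & \text{wild} & \CC\times\mc H & \text{Dimitrov and Katzarkov \cite{DK,DK2}}\\
\hline
\end{array}
\]
Our purpose is to reprove the last row, which is \cite[Theorem 1.5]{DK}.

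\begin{theorem}[Dimitrov--Katzarkov]\label{main}
If $l\geq 3$, then the complex manifold $\Stab(\mc T_l)$ is biholomorphic to
$\CC\times\mc H$, where $\mc H=\{z\in\CC:\Im z>0\}$.
\end{theorem}

Later work, such as \cite{IOST}, quotes this theorem, and we know of no proof other
than that of Dimitrov and Katzarkov.

\medskip
1.2. We outline the argument and compare it with \cite[\S7]{DK}. Both proofs show that
$\mc X_l=\Stab(\mc T_l)/\CC$ is a simply connected Riemann surface and then apply the
uniformization theorem. The difficulty is to exclude $\mc X_l\cong\CC$. In \cite{DK}
this is done by constructing a fundamental domain for an action of $\ZZ$ on $\mc X_l$,
proving that the action is properly discontinuous, and contradicting
$\mc X_l/\ZZ\cong\CC^*$ with the Jordan curve theorem and the boundary correspondence
for conformal maps. We replace these steps by the single formula \eqref{u}, which
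defines a bounded nonconstant subharmonic function on $\mc X_l$
(Proposition~\ref{disc}). The same function occurs in \cite[\S7.6]{DK} for another
purpose (Remark~\ref{phases}). The new point is that it is subharmonic and decides the
conformal type.

The remaining steps also need less. We use no theory of mutations or helices, no
transitivity theorem for exceptional sequences, no computation of the group of
autoequivalences, and no theorem on holomorphic principal bundles. The inputs are the
reflection functor of \cite{BGP}, the foundations in \cite{Br}, and the theorems of
van Kampen, Liouville and uniformization.

The statements of Section~\ref{cover} are due to Macr\`i and to Dimitrov and Katzarkov
\cite{Ma,DK1,DK}, and we include proofs. The idea of extracting an exceptional pair
from the Harder--Narasimhan filtration of an exceptional object comes from
\cite{GKR,Ok,Ma}. We shorten it by moving that object to the simple projective
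representation; the rigidity step is a variant of Mukai's lemma. The Wronskian in
Section~\ref{bundle} is the classical device for recovering two solutions of a second
order linear differential equation from their ratio.

\section{Notations}\label{notations}

Fix $l\geq 3$ and an arbitrary field $k$. Let $\mc R$ be the category of finite
dimensional representations of $K(l)$, so that $\mc T_l=D^b(\mc R)$. We write
$\Hom^*(E,F)=\bigoplus_i\Hom(E,F[i])$, and $\chi$ denotes the Euler form. A
representation has dimension vector $(m,n)$ if its dimension is $m$ at the source and
$n$ at the sink. The simple representations are $S$, which is injective and has
dimension vector $(1,0)$, and $P$, which is projective and has dimension vector
$(0,1)$. Thus $\Hom^*(P,S)=0$, while $\Hom^*(S,P)=\Ext^1(S,P)\cong k^l$.

Since $\mc R$ is hereditary, every object of $\mc T_l$ is a direct sum of shifts of
indecomposable representations. A representation $M$ of dimension vector $(m,n)$ fits
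in an exact sequence
\begin{equation}\label{ses}
0\to P^{n}\to M\to S^{m}\to 0,
\end{equation}
and $\dim\Hom(P,M)=n$, $\dim\Hom(M,S)=m$, $\chi(M,M)=m^2+n^2-lmn$.

Reversing the arrows of $K(l)$ gives $K(l)$ again. So the derived reflection functor at
the source (\cite{BGP}, \cite{Ha}) is an exact autoequivalence $A$ of $\mc T_l$. It
satisfies $A(S)\cong P[1]$, and for an indecomposable $M\in\mc R$ of dimension vector
$(m,n)$:
\begin{equation}\label{refl}
\begin{aligned}
M\not\cong S\quad&\Longrightarrow\quad
 A(M)\in\mc R,\ \text{with dimension vector }(n,\,ln-m);\\
M\not\cong P\quad&\Longrightarrow\quad
 A^{-1}(M)\in\mc R,\ \text{with dimension vector }(lm-n,\,m).
\end{aligned}
\end{equation}

\section{Recollection on stability conditions}

We follow \cite{Br}. Let $\sigma=(Z,\mc P)\in\Stab(\mc T_l)$. By local finiteness each
$\mc P(t)$ is an abelian category of finite length. Its simple objects $E$ are called
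\emph{stable}, of phase $\phi(E)=t$. They are indecomposable in $\mc T_l$, and
\begin{equation}\label{schur}
E,F\text{ stable},\quad E\not\cong F,\quad \Hom(E,F)\neq0
\qquad\Longrightarrow\qquad \phi(E)<\phi(F).
\end{equation}
For stable $E$ we put $\log Z(E)=\log|Z(E)|+\ri\pi\phi(E)$. An object of a heart
$\mc P((t,t+1])$ is stable if and only if $Z$ assigns a smaller phase to each of its
proper nonzero subobjects, or equivalently a larger phase to each proper nonzero
quotient.

The manifold $\Stab(\mc T_l)$ is Hausdorff. For $E\neq0$, the mass $m_\sigma(E)$ and
the extreme Harder--Narasimhan phases $\phi^\pm_\sigma(E)$ are continuous in $\sigma$
\cite[Proposition 8.1]{Br}. Autoequivalences act by biholomorphisms. The group $\CC$
acts holomorphically: $z\star\sigma$ has the same stable objects as $\sigma$, its
central charge is $e^zZ$, and its phases are increased by $\Im z/\pi$.

The following lemma is standard; compare \cite[Lemmas 3.16 and 3.19]{Ma}.

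\begin{lemma}\label{heart}
Let $\mc B$ be the heart of a bounded t-structure on $\mc T_l$, of finite length and
with two simple objects $E_1,E_2$. For $t\in\RR$ the set
$U(\mc B,t)=\{\sigma:E_1,E_2\in\mc P((t,t+1))\}$ is open. On it
$\mc P((t,t+1])=\mc B$ and $E_1,E_2$ are stable, and $(\log Z(E_1),\log Z(E_2))$ maps
it biholomorphically onto $\{z\in\CC:t<\Im z/\pi<t+1\}^2$.
\end{lemma}

\begin{proof}
Openness follows from the continuity of $\phi^\pm$. On $U(\mc B,t)$ we have
$\mc B\subset\mc P((t,t+1])$, and nested hearts are equal. So $E_1,E_2$ are stable.
By \cite[Propositions 2.4 and 5.3]{Br}, each choice of
$Z(E_1),Z(E_2)\in e^{\ri\pi t}\mc H$ comes from exactly one stability condition with
this heart. There is $c>0$ with $|n_1Z(E_1)+n_2Z(E_2)|\geq c(n_1+n_2)$ for all
$n_1,n_2\geq0$. This is the support property. It implies local finiteness, and it
implies that near $\sigma$ the local biholomorphism $\sigma\mapsto Z$ of
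\cite[Theorem 1.2]{Br} has open image in $\Hom(K_0(\mc T_l),\CC)$.
\end{proof}

\section{The stability space of a wild Kronecker quiver}

\subsection{The helix in $\mc T_l$}

Put $s_j=A^j(S[-1])$ for $j\in\ZZ$. Then $s_0=S[-1]$ and $s_1=P$. By \eqref{refl},
$s_2$ and $s_{-1}[1]$ are indecomposable representations of dimension vectors $(1,l)$
and $(l,1)$. In particular $[s_2]=l[s_1]-[s_0]$ in $K_0(\mc T_l)$, and applying powers
of $A$ gives
\begin{equation}\label{rec}
[s_{j+2}]=l[s_{j+1}]-[s_j]\qquad(j\in\ZZ).
\end{equation}

\begin{lemma}\label{helix}
Let $E\in\mc T_l$ be indecomposable.

{\rm(a)} If $i\neq j$, then $s_i$ is not a shift of $s_j$.

{\rm(b)} If $\chi(E,E)>0$, then $E$ is a shift of some $s_j$.

{\rm(c)} If $\Hom^*(E,s_j)=0$, then $E$ is a shift of $s_{j+1}$.
\end{lemma}

\begin{proof}
(a) If $0\leq m<n$, then $n<ln-m$. So by \eqref{refl} the objects $s_1,s_2,\dots$ are
representations of strictly increasing dimension. Now apply powers of $A$.

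(b) Among the representations of the form $A^i(E)[p]$ choose one, $M$, of least total
dimension. Let $(m,n)$ be its dimension vector. If $M$ is not simple, then
\eqref{refl} and minimality give $ln\geq2m$ and $lm\geq2n$. Hence
$2\chi(E,E)=m(2m-ln)+n(2n-lm)\leq0$, a contradiction. So $M$ is $s_0[1]$ or $s_1$.

(c) We may assume $j=0$ and $E\in\mc R$. Then $\Hom(E,S)=0$, so $E$ vanishes at the
source and $E\cong P$.
\end{proof}

\subsection{The open cover}\label{cover}

\begin{df}
Let $\Theta_j\subset\Stab(\mc T_l)$ be the set on which both $s_j$ and $s_{j+1}$ are
stable, and let $\mc Z=\bigcap_{j\in\ZZ}\Theta_j$. Wherever $s_j$ is stable put
$z_j=\log Z(s_j)$, and on $\Theta_j$ put $w_j=z_{j+1}-z_j$.
\end{df}

These sets are $\CC$-invariant, and $A$ carries $\Theta_j$ onto $\Theta_{j+1}$.

\begin{prop}\label{union}
$\Stab(\mc T_l)=\bigcup_{j\in\ZZ}\Theta_j$.
\end{prop}

\begin{proof}
Let $\sigma\in\Stab(\mc T_l)$. If every $s_j$ is stable, then $\sigma\in\Theta_0$.
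Otherwise, after applying a power of $A$, we may assume that $P=s_1$ is not stable.
Let $T$ be a stable subobject of the first Harder--Narasimhan factor of $P$, and let
$N$ be a stable quotient of the last factor $F\in\mc P(t)$. (The two factors may
coincide.) Then $\phi(T)\geq\phi(N)=t$, and the natural maps $T\to P$ and $P\to N$ are
nonzero. We show that $N$ and $T$ are shifts of $s_j$ and $s_{j+1}$ for some $j$.

Both objects are shifts of indecomposable representations. Since $P$ is projective,
$N\in\mc R$. Since $\mc R$ is hereditary, $T$ lies in $\mc R$ or in $\mc R[-1]$. In the
first case $T\to P$ would be a split epimorphism, so $P\cong T$ would be stable. Hence
$T\in\mc R[-1]$, and in particular $T\not\cong N$. Now $\Hom(T,N[i])$ vanishes for
$i\leq0$ by \eqref{schur}, and for $i\geq1$ because $\mc R$ is hereditary. Thus
\begin{equation}\label{orth}
\Hom^*(T,N)=0.
\end{equation}

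Among the quotients of $F$ in $\mc P(t)$ all of whose composition factors are
isomorphic to $N$, choose one, $B$, of maximal length $r\geq1$. By maximality the
kernel $K$ of $F\to B$ satisfies $\Hom(K,N)=0$. Complete $P\to F\to B$ to a triangle
$C\to P\to B\to C[1]$. Then $C$ is built by extensions from $K$ and from the other
Harder--Narasimhan factors of $P$, whose phases exceed $t$. So $\Hom(C,N)=0$, and the
exact sequence
\[
\Hom(C,N)\longrightarrow\Hom(B,N[1])\longrightarrow\Hom(P,N[1])=0
\]
gives $\Hom(B,N[1])=0$. As $B$ is an iterated extension of $r$ copies of $N$, it lies
in $\mc R$, and
\[
r\,\chi(N,N)=\chi(B,N)=\dim\Hom(B,N)>0 .
\]
By Lemma~\ref{helix}(b), $N$ is a shift of some $s_j$. By \eqref{orth} and
Lemma~\ref{helix}(c), $T$ is a shift of $s_{j+1}$. Hence $\sigma\in\Theta_j$.
\end{proof}

\begin{prop}\label{chart}
Each $\Theta_j$ is open, and $(z_j,w_j):\Theta_j\to\CC\times\mc H$ is a
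biholomorphism.
\end{prop}

\begin{proof}
We may assume $j=0$. For $p\geq1$ the extension closure $\mc B_p$ of $s_0[p]$ and $s_1$
is a heart of finite length with these two simple objects. Indeed $\mc B_1=\mc R$. For
$p\geq2$ the category $\mc B_p$ consists of the direct sums of copies of $S[p-1]$ and
$P$. It has no morphisms of negative degree, and \eqref{ses} supplies the filtrations
required by the criterion \cite[Lemma 3.2]{Br}.

Since $\Hom(s_0,s_1)\neq0$, \eqref{schur} shows that $(z_0,z_1)$ maps $\Theta_0$ into
$\Omega=\{(z,z')\in\CC^2:\Im z<\Im z'\}$. The set $\Omega$ is the union of the open
sets
\[
\Omega_{p,t}=\{(z,z'):\ \Im z/\pi+p\in(t,t+1),\ \ \Im z'/\pi\in(t,t+1)\},
\qquad p\geq1,\ t\in\RR .
\]
By Lemma~\ref{heart}, the preimage of $\Omega_{p,t}$ in $\Theta_0$ is the open set
$U(\mc B_p,t)$, and it maps biholomorphically onto $\Omega_{p,t}$. So $\Theta_0$ is
open and $(z_0,z_1):\Theta_0\to\Omega$ is a biholomorphism.
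\end{proof}

\begin{prop}\label{overlap}
If $i\neq j$, then
$\Theta_i\cap\Theta_j=\mc Z=\{\sigma\in\Theta_j:\Im w_j<\pi\}$.
\end{prop}

\begin{proof}
We prove two implications for $\sigma\in\Theta_j$:
\begin{equation}\label{two}
\sigma\in\Theta_i\text{ for some }i\neq j
\quad\Longrightarrow\quad \Im w_j<\pi
\quad\Longrightarrow\quad \sigma\in\Theta_{j-1}\cap\Theta_{j+1}.
\end{equation}
We may assume $j=0$, and then $\Im w_0<\pi$ means $\phi(P)<\phi(S)$.

If $\sigma\in\Theta_i$ with $i\neq0$, then by Lemma~\ref{helix}(a) a shift of $s_i$ or
of $s_{i+1}$ is a stable representation $M$ that is not simple. Both $\Hom(P,M)$ and
$\Hom(M,S)$ are nonzero, so $\phi(P)<\phi(M)<\phi(S)$ by \eqref{schur}.

Suppose now that $\phi(P)<\phi(S)$. We also have $\phi(S)<\phi(P)+1$, because
$\Im w_0>0$. So $\mc R=\mc P((t,t+1])$ for some $t$, by Lemma~\ref{heart}. The
representation $s_2$ is indecomposable of dimension vector $(1,l)$. Hence its proper
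nonzero subrepresentations are sums of copies of $P$, and their phase is smaller than
that of $Z(s_2)=Z(S)+lZ(P)$. Thus $s_2$ is stable. Dually, the proper nonzero quotients
of $s_{-1}[1]$ are sums of copies of $S$, so $s_{-1}$ is stable.

This proves \eqref{two}. By induction in both directions, either of its first two
conditions implies $\sigma\in\mc Z$, and the proposition follows.
\end{proof}

\subsection{The Riemann surface $\mc X_l$}

Give $\mc X_l=\Stab(\mc T_l)/\CC$ the quotient topology.

\begin{coro}\label{surface}
The spaces $\Stab(\mc T_l)$ and $\mc X_l$ are connected and simply connected. The maps
$w_j:\Theta_j/\CC\to\mc H$ are the charts of a Riemann surface structure on $\mc X_l$.
\end{coro}

\begin{proof}
The open sets $\Theta_j\cong\CC\times\mc H$ cover $\Stab(\mc T_l)$, and any two of them
meet in the same nonempty connected set $\mc Z$. By van Kampen's theorem,
$\Stab(\mc T_l)$ is connected and simply connected. The continuous function
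$f(\sigma)=\log m_\sigma(P)+\ri\pi\phi^+_\sigma(P)$ satisfies
$f(z\star\sigma)=f(\sigma)+z$. So $\mc X_l$ is homeomorphic to $f^{-1}(0)$, and
$\Stab(\mc T_l)$ to $\CC\times\mc X_l$. Hence $\mc X_l$ is Hausdorff, connected and
simply connected.

In the coordinates $(z_j,w_j)$ the group $\CC$ translates $z_j$ and fixes $w_j$. So
$w_j$ identifies $\Theta_j/\CC$ with $\mc H$. On $\mc Z$ each $w_i$ is holomorphic and
$\CC$-invariant, and is therefore a holomorphic function of $w_j$.
\end{proof}

On $\Theta_j$ put $\zeta_j=e^{w_j}=Z(s_{j+1})/Z(s_j)$. By Proposition~\ref{overlap} and
\eqref{rec},
\begin{equation}\label{mob}
\zeta_j\in\mc H\quad\text{and}\quad \zeta_{j+1}=l-\frac1{\zeta_j}
\qquad\text{on }\mc Z .
\end{equation}

\begin{prop}\label{disc}
The Riemann surface $\mc X_l$ is biholomorphic to $\mc H$.
\end{prop}

\begin{proof}
Since $l\geq3$, there is a real number $a>1$ with $a+a^{-1}=l$. The map
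$\zeta\mapsto(\zeta-a)/(\zeta-a^{-1})$ preserves $\mc H$, and \eqref{mob} gives
\[
\frac{\zeta_{j+1}-a}{\zeta_{j+1}-a^{-1}}
=\frac{a^{-1}-\zeta_j^{-1}}{a-\zeta_j^{-1}}
=a^{-2}\,\frac{\zeta_j-a}{\zeta_j-a^{-1}}\qquad\text{on }\mc Z.
\]
The argument of this fraction lies in $(0,\pi)$ and is thus independent of $j$. So we
obtain a function $u:\mc X_l\to[0,\pi)$, given in every chart $w=w_j\in\mc H$ by
\begin{equation}\label{u}
u=\begin{cases}
\ \arg\dfrac{e^{w}-a}{e^{w}-a^{-1}}&\text{if }0<\Im w<\pi,\\[3mm]
\ 0&\text{if }\Im w\geq\pi .
\end{cases}
\end{equation}
On the line $\Im w=\pi$ the number $e^w$ is negative, so the fraction is positive.
Therefore $u$ is continuous. It is harmonic where it is positive, and at its zeros the
sub-mean value inequality holds because $u\geq0$. Hence $u$ is a bounded nonconstant
subharmonic function on $\mc X_l$.

By Corollary~\ref{surface} and the uniformization theorem, $\mc X_l$ is biholomorphic
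to $\PP^1$, $\CC$ or $\mc H$. A subharmonic function on $\CC$ that is bounded above is
constant (Liouville's theorem, \cite[\S2.3]{Ra}). This excludes $\CC$ and $\PP^1$.
\end{proof}

\subsection{Trivializing the $\CC$-bundle $\Stab(\mc T_l)\to\mc X_l$}\label{bundle}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tau:\Stab(\mc T_l)\to\mc H$ be the quotient map followed by a biholomorphism
$\mc X_l\cong\mc H$. On $\Theta_j$ it is an injective holomorphic function of $w_j$.
So the Wronskian
\[
g=Z(s_j)^2\,\frac{d\zeta_j}{d\tau}=Z(s_j)\,Z(s_{j+1})\,\frac{dw_j}{d\tau}
\]
is holomorphic and nowhere zero on $\Theta_j$. On $\mc Z$ we have
$Z(s_{j+1})=\zeta_jZ(s_j)$ and, by \eqref{mob}, $d\zeta_{j+1}=\zeta_j^{-2}\,d\zeta_j$.
Hence $g$ does not depend on $j$. It is defined on all of $\Stab(\mc T_l)$ and
satisfies $g(z\star\sigma)=e^{2z}g(\sigma)$.

As $\Stab(\mc T_l)$ is simply connected, $g=e^{2h}$ for a holomorphic function $h$. By
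continuity in $z$ we have $h(z\star\sigma)=h(\sigma)+z$. So $h$ maps each fibre of
$\tau$, which is a $\CC$-orbit, bijectively onto $\CC$. Therefore
\[
(h,\tau):\Stab(\mc T_l)\longrightarrow\CC\times\mc H
\]
is a holomorphic bijection, and hence a biholomorphism.
\end{proof}

\subsection{Relation with the set of phases}

\begin{remark}\label{phases}
The classes $[P]+a^{\pm1}[S]$ span the two boundary rays of the cone of positive
imaginary roots. On $\mc Z$ the function $u$ is the angle between their central
charges. The formula in \cite[\S7.6]{DK}, which we have not used, identifies
$2u(\sigma)$ with the measure of the closure of the set of phases of $\sigma$ in the
unit circle. The norm $\|\mc T_l\|_\varepsilon$ of \cite{DK} is the supremum of $u$
over the stability conditions whose phases miss a closed arc of length
$\pi\varepsilon$. So one function accounts both for the positivity of this norm and
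for the factor $\mc H$ in Theorem~\ref{main}. When $l=2$ we have $a=1$, and $u$
vanishes identically.
\end{remark}

\end{document}
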